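\documentclass[a4paper,runningheads]{llncs}
\usepackage{amssymb,amsmath}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\BT}{\textsc{Book Thickness}}
\newcommand{\FOBT}{\textsc{Fixed-Order Book Thickness}}
\newcommand{\OS}{\textsc{Order Separation}}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\bt}{bt}

\title{Faster Algorithms and Hardness Results\\ for Book Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Faster Algorithms and Hardness Results for Book Embeddings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-page book embedding} arranges the vertices of a graph along a line and splits its edges into $k$ crossing-free sets. Bhore, Ganian, Montecchiani and N\"ollenburg showed that \BT, the problem of deciding whether such an embedding exists, can be solved in time doubly exponential in the vertex cover number $\tau$. We solve it in time $2^{\bigoh(\tau^2\log\tau)}+\bigoh(\tau n)$ on $n$-vertex graphs. An exponent of $o(\tau^2\log\tau)$ would give a subexponential algorithm for 3-SAT, and a polynomial kernel would give $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. When the vertex order is prescribed, time $2^{\bigoh(\tau^2)}\cdot n$ suffices. We also answer a question of Dujmovi\'c and Wood about graphs of bounded treewidth: \BT\ is \textsf{NP}-complete for three pages on graphs of pathwidth four and feedback vertex number three. Lowering any one of these three numbers makes the problem polynomial.
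\end{abstract}

\section{Introduction}

In a \emph{$k$-page book embedding} of a graph $G$, the vertices lie on a line, the \emph{spine}, and every edge is given one of $k$ \emph{pages}, so that the endpoints of two edges on a common page never alternate. The least number of pages that suffices is the \emph{book thickness} $\bt(G)$, or stack number~\cite{BK}. The notion has applications in VLSI design and in sorting with stacks~\cite{CLR}. Four pages suffice for planar graphs~\cite{Yan}, and $w+1$ pages for graphs of treewidth $w$~\cite{DW07}.

\BT\ takes $G$ and $k$ and asks whether $\bt(G)\le k$. In \FOBT, the order along the spine is part of the input. The first problem is \textsf{NP}-complete for $k=2$~\cite{BK,CLR} and the second for $k=4$~\cite{Unger}. Bhore, Ganian, Montecchiani and N\"ollenburg~\cite{BGMN} proved both fixed-parameter tractable in the vertex cover number $\tau$, with running times $\bigoh(\tau^{\tau^{\bigoh(\tau)}}+2^\tau n)$ and $2^{\bigoh(\tau^3)}\cdot n$, respectively. Liu, Chen and Huang~\cite{LCH} lowered the second bound to $2^{\bigoh(\tau^2\log\tau)}\cdot n$. For \BT, Liu, Li and Huang~\cite{LLH} found a kernel of size $2^{\bigoh(\tau)}$, but the running time has remained doubly exponential; see the discussion in~\cite{DFGS}.

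Other work has relaxed the parameter. \BT\ is fixed-parameter tractable in the vertex integrity~\cite{DFGS} and, by a recent result of Depian et al.~\cite{DGGGW}, in the treedepth. These algorithms rest on Ramsey arguments and give no better bound in terms of $\tau$. The problem is also fixed-parameter tractable in the feedback edge number~\cite{GMOPR}. Behind this line of research is a question of Dujmovi\'c and Wood~\cite{DW11}, which is the main open problem of~\cite{BGMN}: is \BT\ polynomial on graphs of bounded treewidth? The answer is yes for $k\le2$~\cite{BE,GMOPR}. To our knowledge, it was unknown for every $k\ge3$.

\smallskip\noindent\textbf{Our Results.}
We improve both vertex cover algorithms, and show what stands in the way of going further.
\begin{enumerate}
\item \FOBT\ can be solved in time $2^{\bigoh(k\tau)}\cdot n$, and hence in time $2^{\bigoh(\tau^2)}\cdot n$.
\item \BT\ can be solved in time $2^{\bigoh(k\tau\log\tau)}+\bigoh(\tau n)$, and hence in time $2^{\bigoh(\tau^2\log\tau)}+\bigoh(\tau n)$.
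\item For every fixed $k\ge3$, \BT\ is \textsf{NP}-complete on graphs of pathwidth at most $k+1$ and feedback vertex number at most $k$.
\item 3-SAT with $\nu$ variables reduces to \BT\ with $\tau^2\log\tau=\bigoh(\nu)$. Moreover, \BT\ has no kernel of size polynomial in $\tau$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{enumerate}

Result~2 removes one level of exponentiation from the main theorem of~\cite{BGMN}. Result~3 answers the question of Dujmovi\'c and Wood in the negative, unless $\mathsf{P}=\mathsf{NP}$. The reduction in Result~4 is unconditional. If one assumes the Exponential Time Hypothesis~\cite{IP}, it shows that the exponent $\tau^2\log\tau$ is optimal up to a constant factor.

Both algorithms use the fact that a page holds only $\bigoh(\tau)$ bundles of parallel edges. For Result~2 we guess the two outermost edges of each bundle and then place the vertices by bipartite matching. Both hardness results pass through a variant of the problem in which each vertex lists the pages on which edges may pass over it.

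Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:fixed} and~\ref{sec:free} prove Results~1 and~2, Section~\ref{sec:hard} proves Results~3 and~4, and Section~\ref{sec:concl} lists open problems. Two lemmas, marked (*), are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. For parameterized complexity, kernels and width parameters, see~\cite{book}. The \emph{vertex cover number} $\tau$ and the \emph{feedback vertex number} are the least numbers of vertices whose removal leaves no edge and no cycle, respectively. In running times we assume $\tau\ge2$.

As in~\cite{BGMN}, a book embedding of $G=(V,E)$ is written $\langle\prec,\sigma\rangle$, with $\prec$ the left-to-right order of $V$ and $\sigma\colon E\to[k]$ the page assignment. An edge \emph{spans} the vertices strictly between its endpoints. Two edges \emph{cross} if their four endpoints are distinct and alternate in $\prec$, and crossing edges must receive different pages. Crossings are unchanged if we reflect the spine, or close it into a circle and cut it elsewhere. We call the latter a \emph{rotation}.

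A crossing-free graph on $r\ge3$ ordered vertices is contained in one of the at most $4^r$ triangulations of an $r$-gon. So it has at most $2r-3$ edges, and there are $2^{\bigoh(r)}$ such graphs.

Our algorithms start by computing a maximal matching in time $\bigoh(|V|+|E|)=\bigoh(\tau n)$. Its endpoints form a vertex cover $C$ of size $\gamma\le2\tau$, and we put $U=V\setminus C$. If $k\ge\gamma$, we can give each vertex of $C$ its own page, whatever the order~\cite{BGMN}. The algorithms therefore assume $k<\gamma$.

The vertices of $C$ cut the spine into $\gamma+1$ open \emph{gaps}. Shrinking each gap to a point leaves $2\gamma+1$ ordered points and maps each edge to a pair of them, its \emph{shadow}.

\begin{observation}\label{obs:shadow}
If the shadows of two edges cross, then the edges cross. The converse holds unless the two edges have endpoints in a common gap. In particular, the edges of one page have at most $4\gamma$ distinct shadows.
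\end{observation}
\begin{proof}
Shrinking is monotone and identifies only vertices of a common gap, and every edge has an endpoint in $C$. This gives the first two statements. The shadows of a page thus form a crossing-free graph on $2\gamma+1$ points. \qed
\end{proof}

\section{An Algorithm for \FOBT}\label{sec:fixed}

A \emph{plan} is a tuple $(S_1,\dots,S_k)$ of crossing-free graphs on the $2\gamma+1$ points. A page assignment \emph{follows} the plan if every edge on page $p$ has its shadow in $S_p$. There are $2^{\bigoh(k\gamma)}$ plans, and by Observation~\ref{obs:shadow} every book embedding follows one of them.

\begin{lemma}\label{lem:plan}
Given $G$, $\prec$ and a plan, we can find a book embedding $\langle\prec,\sigma\rangle$ that follows the plan, or report that none exists, in time $2^{\bigoh(k\gamma)}\cdot n$.
\end{lemma}
\begin{proof}
If $\sigma$ follows the plan, then two edges of one page can cross only if they have endpoints in a common gap. So each edge of $G[C]$ may take any page that the plan allows, and we reject if there is none. The gaps can be treated independently.

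Fix a gap and rotate the spine so that it comes first. For $u\prec u'$ in the gap and $c,c'\in C$, the edges $uc$ and $u'c'$ cross exactly when $c\prec c'$. We scan the gap from left to right. The \emph{record} of an assignment of the edges scanned so far stores, for each page, the leftmost vertex of $C$ that these edges reach on that page, or $\infty$ if there is none. An edge $u'c'$ at the next vertex $u'$ may take page $p$ if and only if its shadow is in $S_p$ and $c'$ is not to the right of the $p$-th entry of the record. The new record is determined by the old one and the pages chosen at $u'$.

It therefore suffices to maintain the set of attainable records, with one back pointer for each. There are at most $(\gamma+1)^k\le2^{k\gamma}$ records, and at most $k^\gamma\le2^{k\gamma}$ choices of pages at each vertex. \qed
\end{proof}

Trying every plan yields Result~1.

\begin{theorem}\label{thm:fixed}
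\FOBT\ can be solved in time $2^{\bigoh(k\tau)}\cdot n$ on $n$-vertex graphs of vertex cover number $\tau$. An embedding with the fewest pages for the given order can be found in time $2^{\bigoh(\tau^2)}\cdot n$.
\end{theorem}

\section{An Algorithm for \BT}\label{sec:free}

When the order is free, $U$ may have exponentially many different neighborhoods, and enumerating the orders of a kernel takes doubly exponential time. We enumerate only a small part of the embedding, without deciding which vertices of $U$ occur in it.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$ of vertex cover number $\tau$ and an integer $k\ge1$, we can find a $k$-page book embedding of $G$, or report that none exists, in time $2^{\bigoh(k\tau\log\tau)}+\bigoh(\tau n)$.
\end{theorem}
\begin{proof}
A \emph{skeleton} is a $k$-page book embedding of a graph with at most $8k\gamma$ edges that arises from $G[C]$ by adding at most $8k\gamma$ unlabeled vertices, called \emph{pegs}, and edges between pegs and $C$. To describe a skeleton, we give the number of pegs, the positions of the vertices of $C$, and the endpoints and page of each edge. As $k<\gamma$, all skeletons can be listed in time $2^{\bigoh(k\gamma\log\gamma)}$.

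Fix a skeleton. A point $x$ in a gap \emph{sees} $c\in C$ on page $p$ if this gap contains pegs $l\preceq x\preceq r$, possibly equal, such that $lc$ and $rc$ are edges on page $p$. A \emph{site} is either a peg or one of the open intervals into which the vertices of the skeleton cut the spine. All points of a site see the same vertices on the same pages. A \emph{placement} maps every $u\in U$ to a site that sees each neighbor of $u$ on some page, and uses no peg twice.

\begin{claim}
We have $\bt(G)\le k$ if and only if some skeleton has a placement.
\end{claim}

\begin{proof}[of the Claim]
Take a $k$-page book embedding of $G$. Group the edges between $U$ and $C$ into \emph{bundles} of edges with equal page and equal shadow. From each bundle keep the edges with the leftmost and the rightmost endpoint in $U$, and make these endpoints pegs. Keep $G[C]$ as well. By Observation~\ref{obs:shadow} at most $8k\gamma$ edges remain, so we have a skeleton. Map each $u\in U$ to the site in which it lies. For every edge $uc$, the edges kept from its bundle show that $u$ sees $c$.

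Conversely, take a skeleton with a placement, and put the vertices of $U$ at distinct points of their sites. A vertex mapped to a peg is identified with that peg. Add the missing edges $uc$ of $G$ one at a time, each on a page $p$ on which $u$ sees $c$, say through the pegs $l$ and $r$. Suppose that an edge $e$ already on page $p$ crosses $uc$. Then $e$ is incident to neither $u$ nor $c$. It has an endpoint in $C$, so it has at most one endpoint in $[l,r]$. Hence one of the intervals $[l,u]$ and $[u,r]$ contains no endpoint of $e$. In the first case $e$ crosses $lc$, and in the second it crosses $rc$. Both are impossible, as page $p$ was crossing-free. Once all edges are added, we delete the pegs and edges that do not belong to $G$. \qed
\end{proof}

To test skeletons quickly, we group $U$ by neighborhoods, as in~\cite{BGMN}. Radix sort does this in time $\bigoh(\tau n)$. Let $U^*$ be obtained by truncating each group to at most $8k\gamma+1$ vertices. A placement of $U^*$ extends to $U$: some member of each truncated group is mapped to an open interval, and the removed members can be mapped there too.

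Since $|U^*|=2^{\bigoh(\gamma)}$, we can search for a placement of $U^*$ in time $2^{\bigoh(\gamma)}$ per skeleton. Vertices for which some open interval is suitable go there, and the others must be matched to distinct suitable pegs. Once a placement is found, we tabulate a page for each site and each vertex it sees, and write down the embedding in further time $\bigoh(\tau n)$. \qed
\end{proof}

We can try $k=1,2,\dots,\gamma-1$ while grouping $U$ and writing the output only once. This completes Result~2.

\begin{corollary}\label{cor:main}
A book embedding of $G$ with $\bt(G)$ pages can be found in time $2^{\bigoh(\tau^2\log\tau)}+\bigoh(\tau n)$.
\end{corollary}

\section{Hardness of \BT}\label{sec:hard}

\subsection{Book Embeddings with Lists}

A \emph{list graph} is a connected graph $H$ with a list $\Lambda(v)\subseteq[k]$ for each vertex $v$, and with a \emph{root} $s$ whose list is empty. A \emph{list embedding} is a $k$-page book embedding of $H$ in which every edge spanning a vertex $v$ lies on a page in $\Lambda(v)$. The list of $v$ does not restrict the edges incident to $v$. No edge can span a vertex with an empty list, which gives the following.

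\begin{observation}\label{obs:ends}
If $\Lambda(v)=\emptyset$ and $H-v$ is connected, then $v$ is first or last in every list embedding.
\end{observation}

Lists can be enforced with $k$ extra vertices. Let $G_N(H)$ consist of $N$ disjoint copies of $H$ and \emph{apexes} $a_1,\dots,a_k$, where $a_p$ is adjacent to all copies of each vertex $v$ with $p\notin\Lambda(v)$. Every root is thus adjacent to every apex. Two roots $s',s''$ \emph{agree} in a book embedding if $\sigma(s'a_p)=\sigma(s''a_p)$ for all $p$. The idea of looking for three vertices that agree comes from the kernelization in~\cite{BGMN}. We use it to trap a copy of $H$.

\begin{lemma}\label{lem:trap}
Suppose that, in a $k$-page book embedding of $G_N(H)$, three roots agree and lie in an interval of the circular spine that contains no apex. Then $H$ has a list embedding.
\end{lemma}
\begin{proof}
Rotate the spine so that the roots are $s_1\prec s_2\prec s_3$, with $s_1$ first and all apexes to the right of $s_3$. If $a_p\prec a_{p'}$, then $s_1a_p$ crosses $s_3a_{p'}$. So the $k$ pages $\sigma(s_1a_p)=\sigma(s_3a_p)$ are distinct, and we rename them so that $\sigma(s_1a_p)=p$.

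Consider an edge $vw$ on page $p$ with $s_1\prec v\prec s_3\prec w$. It would cross $s_3a_p$ if $w\prec a_p$, and $s_1a_p$ if $a_p\prec w$. Hence $w=a_p$. Let $H_2$ be the copy of $H$ that contains $s_2$. Being connected, $H_2$ lies entirely between $s_1$ and $s_3$, and each edge $va_p$ with $v$ in $H_2$ is on page $p$. If $p\notin\Lambda(v)$, then an edge of $H_2$ that spans $v$ crosses $va_p$, so it is not on page $p$. Thus the embedding of $H_2$ is a list embedding. \qed
\end{proof}

\begin{lemma}\label{lem:many}
Let $N=2k^{k+1}+1$. Then $H$ has a list embedding if and only if $\bt(G_N(H))\le k$.
\end{lemma}
\begin{proof}
Given a list embedding, place $N$ copies of it side by side, followed by the apexes, and put the edges at $a_p$ on page $p$. An edge of a copy crosses $va_p$ only if it spans $v$, and then it is not on page $p$. Conversely, the apexes cut the circular spine into $k$ intervals, and agreement has at most $k^k$ classes. So Lemma~\ref{lem:trap} applies to every $k$-page book embedding of $G_N(H)$. \qed
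\end{proof}

For Result~4 we can afford only a constant number of copies. Let $G_N^+(H)$ be $G_N(H)$ with $k+1$ new vertices and with the edges that turn these vertices and $a_1,\dots,a_{k-1}$ into a clique $K$ of size $2k$.

\begin{lemma}[*]\label{lem:few}
Let $k\ge6$ and $N=8\cdot6^6+12$. Then $H$ has a list embedding if and only if $\bt(G_N^+(H))\le k$.
\end{lemma}

\subsection{Parameterization by the Pathwidth}

We reduce from \textsc{Bin Packing}: can $\mu$ items of positive integer sizes $w_1,\dots,w_\mu$ be distributed over $b$ bins of capacity $B$? This is \textsf{NP}-complete even when all numbers are given in unary~\cite{GJ}. Packing problems are a classical source of hardness for layouts of tree-like graphs; see~\cite{GGJK} for bandwidth.

Fix $k\ge3$, and let $M=2\mu+2$ and $\ell=b(MB+2)$. Call a vertex \emph{free} if its list is $\{1,2,3\}$, and a \emph{stop} if its list is $\{1,2\}$. The list graph $H$ is built from the following paths.
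\begin{itemize}
\item The \emph{rail} is $s,r_1,\dots,r_\ell,t$, where $s$ and $t$ have empty lists. The sequence $r_1,\dots,r_\ell$ consists of $b$ blocks, one per bin. Each block has $MB$ free vertices followed by two stops.
\item For $i\in[\mu]$, the \emph{item path} $I_i$ has $Mw_i-1$ vertices, whose lists alternate $\{1\},\{2\},\dots,\{1\}$.
\item For $i\in[\mu]$, the \emph{link} $L_i$ has $\ell$ free vertices.
\end{itemize}
Join $L_1,I_1,L_2,I_2,\dots,L_\mu,I_\mu$ end to end by edges, and join the first vertex of $L_1$ to $r_1$. Then $H-s$ is a path, and the root $s$ is a leaf of $H$.

\begin{lemma}\label{lem:bin}
$H$ has a list embedding if and only if the items can be packed.
\end{lemma}
\begin{proof}
Take a list embedding. By Observation~\ref{obs:ends}, the rail runs from one end of the spine to the other. Let $J_i$ be the smallest interval that contains $I_i$. The rail has a subpath $P_i$ whose ends lie on opposite sides of $J_i$ and whose inner vertices lie in $J_i$.

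Let $xy$ be an edge of $I_i$ with $\Lambda(x)=\{1\}$ and $\Lambda(y)=\{2\}$. Some edge of $P_i$ spans $x$. It is on page~1, so it does not span $y$, and hence it crosses $xy$. In the same way, an edge of $P_i$ on page~2 crosses $xy$. So $xy$ spans an inner vertex of $P_i$ and is on neither page~1 nor page~2. All lists are subsets of $\{1,2,3\}$, so $xy$ is on page~3 and spans only free vertices.

In particular, no edge of an item path spans a vertex of an item path. Hence each $I_i$ runs monotonically along the spine, and the intervals $J_i$ are pairwise disjoint. It follows that $P_i$ has at least $Mw_i-2$ inner vertices, that they are all free, and that these sets of vertices are disjoint for different $i$. The inner vertices of $P_i$ are consecutive on the rail, so they belong to one block. Put item $i$ into the bin of this block. The items of any bin then satisfy $\sum(Mw_i-2)\le MB$, whence $\sum w_i\le B+2\mu/M<B+1$.

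Conversely, take a packing. As $M$ is even, there are pairwise disjoint integer intervals $[\alpha_i,\beta_i]\subseteq[\ell]$ with $Mw_i$ elements, such that $\alpha_i$ is odd and $r_{\alpha_i},\dots,r_{\beta_i}$ are free. Set $\beta_0=1$. We give each vertex a \emph{level}.
\begin{itemize}
\item The vertices of the rail get the levels $0,1,\dots,\ell+1$.
\item The vertices of $I_i$ get the levels $\alpha_i+\frac12,\alpha_i+\frac32,\dots,\beta_i-\frac12$.
\item The vertices of $L_i$ get levels in $[\ell]$ that start at $\beta_{i-1}$, end at $\alpha_i$, and change by at most one along each edge.
\end{itemize}
Sort the vertices by level. Within a level $j\in[\ell]$, follow the order of the path $H-s$ if $j$ is odd, and its reverse if $j$ is even. (Alternating directions in this way is the standard means of putting a leveled planar graph on two pages~\cite{HLR}.)

The edges incident to vertices of $I_i$ go on page~3. They form a monotone path within the levels $\alpha_i$ to $\beta_i$ and span only free vertices. Different items use disjoint ranges of levels, so page~3 has no crossing. An edge inside a level joins consecutive vertices of the spine, and we put it on page~1.

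Each remaining edge joins two integer levels $j$ and $j+1$. It goes on page~1 if $j$ is odd and on page~2 if $j$ is even. Apart from free vertices and stops, it can only span a vertex of level $j+\frac12$, whose list consists of exactly this page. Consider two such edges on one page with no common endpoint. If their values of $j$ differ, they occupy disjoint intervals. Otherwise one of them precedes the other along $H-s$. They are then nested, because the two levels are sorted in opposite directions. \qed
\end{proof}

For fixed $k$, the graph $G_N(H)$ of Lemma~\ref{lem:many} can be built in polynomial time. Deleting its $k$ apexes leaves a forest of caterpillars, which has pathwidth one. Since \BT\ is in \textsf{NP}, we obtain Result~3.

\begin{theorem}\label{thm:pw}
For every fixed $k\ge3$, deciding whether $\bt(G)\le k$ is \textsf{NP}-complete on graphs that have both pathwidth at most $k+1$ and feedback vertex number at most $k$.
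\end{theorem}

Neither bound can be lowered. Every graph of pathwidth at most $k$ embeds in $k$ pages~\cite[Lemma~2]{BGMN}. So does every graph of feedback vertex number at most $k-1$: use one page for the forest and one for each deleted vertex. Since $\bt(G)\le1$ and $\bt(G)\le2$ can be tested in polynomial time on graphs of bounded treewidth~\cite{BE}, we get exact thresholds.

\begin{corollary}
Computing $\bt(G)$ takes polynomial time on graphs of pathwidth at most three and on graphs of feedback vertex number at most two. It is \textsf{NP}-hard on graphs with pathwidth (and hence treewidth) at most four and feedback vertex number at most three.
\end{corollary}

\subsection{Parameterization by the Vertex Cover Number}

We show that a book embedding can be forced to store $\Theta(\tau)$ permutations of length $\Theta(\tau)$. An instance of \OS\ consists of an integer $q$, in unary, and a set of \emph{demands}. A demand is a triple $(X,Y,I)$ of nonempty subsets of $[q]$ with $X\cap Y=\emptyset$. We seek linear orders $<_1,\dots,<_q$ of $[q]$ such that every demand $(X,Y,I)$ is \emph{met} by some $g\in I$, meaning that $x<_gy$ for all $x\in X$ and $y\in Y$.

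\begin{lemma}[*]\label{lem:sat}
A CNF formula with $\nu$ variables can be turned in polynomial time into an equivalent instance of \OS\ with $q=\bigoh(\nu)$. For 3-CNF formulas we can achieve $q^2\log q=\bigoh(\nu)$.
\end{lemma}

Given an instance of \OS, let $m=12q$, and let $j_g=2q+2g-1$ for $g\in[q]$. We use $k=14q+2$ pages: two pages $\pL$ and $\pR$, the \emph{address pages} $\pA_1,\dots,\pA_m$, and the set $\WW=\{\pW_1,\dots,\pW_{2q}\}$ of \emph{work pages}. The list graph $H$ has four kinds of vertices.
\begin{itemize}
\item The \emph{frame} is a path $v_0,\dots,v_m$ with three more neighbors $s,t,z$ of $v_m$. The root is $s$. We set $\Lambda(s)=\Lambda(t)=\emptyset$, $\Lambda(z)=\{\pR\}$, $\Lambda(v_0)=\{\pL\}$, $\Lambda(v_m)=\WW$, and $\Lambda(v_h)=\WW\cup\{\pL\}$ for $0<h<m$.
\item The \emph{targets} $c_i$, for $1-4q\le i\le6q-2$, have the list $\WW\cup\{\pR\}$. For $j\in[6q]$ let $T_j=\{c_{j-2p}\mid p\in[2q]\}$.
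\item For each $h\in[m]$ there are $20q^2$ \emph{$h$-walls}. Each is adjacent to $s$, to $v_h$ and to all of $T_{\lceil h/2\rceil}$. Its list is $\WW\cup\{\pL,\pA_h\}$.
\item For each demand $(X,Y,I)$ there is a \emph{probe}. It is adjacent to $s$, to $c_{2e}$ for $e\in X$, and to $c_{2e-1}$ for $e\in Y$. Its list is $\WW\cup\{\pL\}\cup\{\pA_{2j_g}\mid g\in I\}$.
\end{itemize}
Walls and probes are called \emph{clients}. The frame and the targets form a vertex cover of size $\bigoh(q)$. Every target lies in some $T_j$, so $H-s$ and $H-t$ are connected.

The walls will force each work page to step through $c_1,\dots,c_{2q}$ one target at a time. Between consecutive walls the pages may take their steps in any order, and the probes test these orders.

\begin{lemma}\label{lem:sep}
$H$ has a list embedding if and only if the instance of \OS\ has a solution.
\end{lemma}
\begin{proof}
Suppose that $<_1,\dots,<_q$ is a solution. Place $s,v_0,\dots,v_m$, then the targets by decreasing index, and then $z,t$. Call the interval between $v_{h-1}$ and $v_h$ \emph{cell $h$}. Put the $h$-walls at the start of cell $h$. Put the probe of each demand $(X,Y,I)$ into cell $2j_g$, for some $g\in I$ that meets it. Sort the probes of this cell in increasing $<_g$-order of the $<_g$-largest elements of their sets $X$.

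The edges at $s$ go on $\pL$, and $v_mz$ and $v_mt$ go on $\pR$. The edges from $v_h$ to $v_{h-1}$ and to the $h$-walls go on $\pA_h$. Each of these pages holds a star. An edge from a client in cell $2j-1$ or $2j$ to $c_{j-2p}$ or $c_{j+1-2p}$ goes on $\pW_p$. For a probe in cell $2j_g$, this puts an edge to $c_{2e-1}$ or $c_{2e}$ on $\pW_{q+g-e}$. Thus every edge has a page, and all lists are respected.

In cell $2j_g$, a probe adjacent to $c_{2e-1}$ has $\max X<_ge$, whereas a probe adjacent to $c_{2e}$ has $\max X\ge_ge$. So the former precedes the latter. Consequently, as we pass the clients from left to right, the index of the target reached on $\pW_p$ never decreases. Hence $\pW_p$ has no crossing.

For the converse, take a list embedding. By Observation~\ref{obs:ends} we may assume that $s$ is first and $t$ is last.

\smallskip\noindent\emph{Step 1: clients and targets are separated.}
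Each of $v_0$ and $z$ is spanned by $sv_m$ or by $v_mt$. So one of these edges is on $\pL$ and spans $v_0$, and the other is on $\pR$ and spans $z$. If $sv_m$ were on $\pR$, every client would lie to the right of $v_m$. Its edge to $s$ would then span both $z$ and $v_m$, whose lists are disjoint. Hence $sv_m$ is on $\pL$ and $v_mt$ is on $\pR$. By their lists, the clients and $v_0,\dots,v_{m-1}$ lie to the left of $v_m$, and the targets lie to its right.

An edge from a client to a target spans $v_m$. It is therefore on a work page and does not span $v_0$. So every client lies between $v_0$ and $v_m$, and its edge to $s$ is on $\pL$. Moreover, for clients $u,u'$ and targets $c,c'$,
\begin{equation}\label{eq:mono}
u\prec u'\ \text{ and }\ \sigma(uc)=\sigma(u'c')\quad\text{imply}\quad c'\preceq c.
\end{equation}

\noindent\emph{Step 2: the frame is in order.}
Consider the clients with at least two edges to targets on a given work page. By~\eqref{eq:mono}, the leftmost targets that they reach on this page are distinct, so there are fewer than $10q$ such clients. As there are $2q$ work pages, for each $h$ we can fix an $h$-wall $u_h$ whose $2q$ edges to targets use every work page once.

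Call an edge \emph{inner} if both its endpoints lie in the interval $(s,v_m]$. An inner edge that spans $u_h$ crosses the edges from $u_h$ to $s$ and to the targets. By the list of $u_h$, it is on $\pA_h$. Every $u_h$ is spanned by one of the $m$ edges of the path $v_0,\dots,v_m$, all of which are inner. So there is a permutation $\pi$ of $[m]$ such that $v_{\pi(h)-1}v_{\pi(h)}$ spans $u_h$ and is on $\pA_h$.

No vertex of the path has an address page in its list. Thus no edge of the path spans a vertex of the path, and $v_0\prec v_1\prec\dots\prec v_m$. If $\pi(h)<h$, the inner edge $u_hv_h$ spans both $u_{\pi^{-1}(h)}$ and $v_{h-1}$. The first forces it onto an address page, which the second forbids. So $\pi(h)\ge h$ for all $h$, and $\pi$ is the identity. Defining cells as above, $u_h$ lies in cell $h$, and the probe of $(X,Y,I)$ lies in cell $2j_g$ for some $g\in I$.

\smallskip\noindent\emph{Step 3: the work pages take single steps.}
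For $j\in[6q]$ let $b_j=u_{2j-1}$, and let $f_p(j)\in T_j$ be the target joined to $b_j$ on $\pW_p$. Since $T_j\cap T_{j+1}=\emptyset$, \eqref{eq:mono} gives $f_p(j+1)\prec f_p(j)$. In particular, $f_p$ is injective.

Let $i\in[2q]$. The target $c_i$ belongs to $T_j$ exactly for the $2q$ values $j=i+2,i+4,\dots,i+4q$, and its edges to these $b_j$ use distinct work pages. So for each $p\in[2q]$ there is a unique $\theta_p(i)$ with $f_p(\theta_p(i))=c_i$, and
\[
\{\theta_p(i)\mid p\in[2q]\}=\{i+2,i+4,\dots,i+4q\}.
\]
For $e\in[q]$, the $2q$ differences $\theta_p(2e)-\theta_p(2e-1)$ therefore sum to $2q$. They are nonzero integers, and they all have the same sign, which is determined by the order of $c_{2e}$ and $c_{2e-1}$ on the spine. Hence they all equal~$1$, and $c_{2e}\prec c_{2e-1}$.

\smallskip\noindent\emph{Step 4: reading off the orders.}
Fix $g,e\in[q]$ and write $j=j_g$. Since $c_{2e-1}\in T_j$, there is a $p$ with $\theta_p(2e-1)=j$, and then $\theta_p(2e)=j+1$. Let $u$ be a probe in cell $2j$ with an edge to $c_i$, where $i\in\{2e-1,2e\}$, and let $\pW_{p'}$ be the page of this edge. As $b_j\prec u\prec b_{j+1}$, \eqref{eq:mono} gives $f_{p'}(j+1)\preceq c_i\preceq f_{p'}(j)$. So $\theta_{p'}(i)\in\{j,j+1\}$. By parity, $\theta_{p'}(i)=\theta_p(i)$, and hence $p'=p$.

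All these edges are thus on one page, and no probe is adjacent to both $c_{2e-1}$ and $c_{2e}$. By~\eqref{eq:mono} there is a point $\xi_g(e)$ such that, in cell $2j_g$, the probes adjacent to $c_{2e-1}$ lie to its left and those adjacent to $c_{2e}$ lie to its right. Let $<_g$ sort $[q]$ by the points $\xi_g(e)$, breaking ties arbitrarily. The probe $u$ of a demand $(X,Y,I)$ lies in a cell $2j_g$ with $g\in I$, and there $\xi_g(x)\prec u\prec\xi_g(y)$ for all $x\in X$ and $y\in Y$. So $g$ meets the demand. \qed
\end{proof}

The graph $G_N^+(H)$ of Lemma~\ref{lem:few} has an explicit vertex cover of size $2k+1+N\cdot\bigoh(q)=\bigoh(q)$. With Lemmas~\ref{lem:sat} and~\ref{lem:sep}, we have reduced CNF satisfiability to \BT\ with $\tau=\bigoh(\nu)$, and 3-SAT to \BT\ with $\tau^2\log\tau=\bigoh(\nu)$.

Dell and van Melkebeek~\cite{DvM} proved that, for $d\ge3$ and $\varepsilon>0$, $d$-SAT has no polynomial-time reduction to instances of any problem with $\bigoh(\nu^{d-\varepsilon})$ bits, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. A kernel of size $\tau^{\bigoh(1)}$ would give such a reduction for all large $d$. This proves Result~4.

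\begin{theorem}\label{thm:lower}
There is a polynomial-time reduction from 3-SAT with $\nu$ variables to \BT\ with $\tau^2\log\tau=\bigoh(\nu)$. Thus an algorithm for \BT\ with running time $2^{o(\tau^2\log\tau)}\cdot n^{\bigoh(1)}$ would solve 3-SAT in time $2^{o(\nu)}$. Moreover, \BT\ has no kernel of size polynomial in $\tau$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{theorem}

\section{Conclusions and Open Problems}\label{sec:concl}

We reduced the dependence of \BT\ on the vertex cover number from doubly exponential to $2^{\bigoh(\tau^2\log\tau)}$, and gave a matching reduction from 3-SAT. We also showed that, unless $\mathsf{P}=\mathsf{NP}$, tractability for treedepth~\cite{DGGGW} does not extend to pathwidth or treewidth.

One value of the treewidth remains. Graphs of treewidth two embed in two pages (see~\cite{DW07}), and treewidth four is hard by Theorem~\ref{thm:pw}. Can three-page embeddability be tested in polynomial time for treewidth three? Theorem~\ref{thm:lower} uses $\Theta(\tau)$ pages, so we also ask whether time $2^{\bigoh(\tau)}\cdot n^{\bigoh(1)}$ is possible for each fixed $k$. Finally, we have no reduction that matches Theorem~\ref{thm:fixed}.

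\appendix
\section{Missing Proofs of Section~\ref{sec:hard}}

\begin{proof}[of Lemma~\ref{lem:few}]
Suppose that $H$ has a list embedding. We use the classical zigzag embedding of a clique~\cite{BK}. Place $K$ at the points $0,\dots,2k-1$, with $a_p$ at $2p$ for $p<k$. Put the edge $ij$ on the page $p\in[k]$ for which $i+j\equiv2p$ or $2p+1\pmod{2k}$. Between $0$ and $1$ insert $N$ copies of the list embedding, followed by $a_k$. Put the edges from the copies to $a_p$ on page $p$.

As in Lemma~\ref{lem:many}, no two edges of $G_N(H)$ on one page cross. An edge with both ends between $0$ and $1$ crosses no edge of $K$. When comparing an edge from a copy to $a_p$, $p<k$, with an edge of $K$, we may treat it as joining $\frac12$ and $2p$. The sums of endpoints on page $p$ then all lie in $[2p,2p+1]$ modulo $2k$. Now let $ij$ and $i'j'$ cross, with $i<i'<j<j'$, where at most one of these numbers is $\frac12$. Their sums differ by $\delta=(i'-i)+(j'-j)$, and $2k-\delta=(j-i')+(i+2k-j')$. Both quantities are at least $\frac32$, so the two edges are on different pages.

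Conversely, take a $k$-page book embedding of $G_N^+(H)$ on a circular spine. The vertices of $K$ form a $2k$-gon and cut the circle into $2k$ open \emph{arcs}. The polygon has $k(2k-3)$ diagonals, and a page holds at most $2k-3$ of them. So the diagonals on each page triangulate it.

Consider an arc with ends $v,v'$, and let $vv'z_p$ be the triangle on the side $vv'$ in the triangulation of page $p$. An edge on page $p$ that starts in this arc crosses no diagonal bounding the triangle. It therefore ends at $v$, $v'$ or $z_p$, in the same arc, or in one of the two neighboring arcs.

All roots are adjacent to $a_k\notin K$, so they lie in three arcs, which $a_k$ splits into four intervals without apexes. One of these intervals, $J$, contains at least $N/4=2\cdot6^6+3$ roots. Let $v,v',z_1,\dots,z_k$ be as above for the arc that contains $J$. At least $k-3$ of the apexes $a_1,\dots,a_{k-1}$ differ from $v$ and $v'$, and each of them must occur in the sequence $z_1,\dots,z_k$. Hence at least $k-6$ of them occur exactly once.

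If $z_p$ is such an apex, then all roots in $J$ are joined to it on page $p$. A root strictly between the first and the last root of $J$ cannot be joined to another apex on page $p$, since that edge would cross the edge from the first or the last root to $z_p$. For these intermediate roots, at most six apexes and at most six pages remain. So they fall into at most $6^6$ agreement classes. There are at least $2\cdot6^6+1$ of them, so three agree, and Lemma~\ref{lem:trap} applies. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sat}]
We store a number as the position of one element among a row of others, as is done in lower bounds for permutation problems; see, e.g.,~\cite{KG}.

A \emph{$(d,D)$-layered formula} is a CNF formula over variables $z^h_{g,i,\alpha}$, with $h\in[d]$, $g,i\in[D]$ and $0\le\alpha\le D$, whose clauses are nonempty and have at most one literal from each \emph{layer} $h$. An assignment is \emph{monotone} if the value of $z^h_{g,i,\alpha}$ is nondecreasing in $\alpha$ for all $h,g,i$. We first build an instance of \OS\ with $q=d(2D+1)$ such that
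\begin{enumerate}
\item[(i)] if the instance has a solution, then the formula is satisfiable; and
\item[(ii)] if the formula has a monotone satisfying assignment, then the instance has a solution.
\end{enumerate}

The elements are $x^h_i$ and $y^h_\alpha$. We name $2dD$ of the orders $(h,g,+)$ and $(h,g,-)$ and do not use the others. For a literal $\lambda$ of the variable $z^h_{g,i,\alpha}$, let $x(\lambda)=x^h_i$ and $y(\lambda)=y^h_\alpha$. Let $o(\lambda)$ be $(h,g,+)$ if $\lambda$ is positive and $(h,g,-)$ otherwise. Say that $\lambda$ \emph{holds} if $x(\lambda)$ precedes $y(\lambda)$ in $o(\lambda)$. For each variable $z$ we create the demand $(\{y(z)\},\{x(z)\},\{o(z),o(\neg z)\})$. For each clause $Z$, viewed as a set of literals, we create the demand $(x(Z),y(Z),o(Z))$.

In a solution, the demands of the first kind say that $z$ and $\neg z$ do not both hold. Those of the second kind imply that some literal of each clause holds. This proves~(i).

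For~(ii), fix $h$ and $g$, and list $y^h_0,\dots,y^h_D$ in this order. Insert each $x^h_i$ so that it precedes exactly those $y^h_\alpha$ for which $z^h_{g,i,\alpha}$ is true, which is possible by monotonicity. Use this list for layer $h$ in the order $(h,g,+)$, and its reverse in $(h,g,-)$. In both orders, put the $x$-elements of all other layers first and their $y$-elements last. A literal now holds exactly when it is true, so the demands of the first kind are met. If $\lambda$ is a true literal of a clause $Z$, then $o(\lambda)$ meets the demand of $Z$, because the other literals of $Z$ belong to other layers.

Now let $\Phi$ be a CNF formula with $\nu$ variables. We may assume that no clause is empty or contains a variable twice. Renaming the $h$-th variable to $z^h_{1,1,1}$ gives a $(\nu,1)$-layered formula. Any assignment becomes monotone once the unused variables $z^h_{1,1,0}$ are set to false. This proves the first statement, with $q=3\nu$.

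Finally, let $\Phi$ be a 3-CNF formula, and let $D$ be the least power of two with $D^2\log_2D\ge\nu$. Then $D^2\log D=\bigoh(\nu)$. After adding unused variables, split the variables into $D^2$ groups $\rho\in[D]^2$ of size $\log_2D$. Number the assignments of each group from $1$ to $D$. Define a formula $\Psi$ over variables $z_{\rho,\alpha}$, $0\le\alpha\le D$, as follows. It has the unit clauses $\neg z_{\rho,0}$ and $z_{\rho,D}$ for each $\rho$. For each clause of $\Phi$, let $\Gamma$ be the set of the at most three groups it involves. For each tuple $(\alpha_\rho)_{\rho\in\Gamma}$ of assignments that falsifies the clause, $\Psi$ has the clause
\[
\bigvee_{\rho\in\Gamma}\bigl(z_{\rho,\alpha_\rho-1}\vee\neg z_{\rho,\alpha_\rho}\bigr).
\]
If the assignments $(\beta_\rho)$ satisfy $\Phi$, then making $z_{\rho,\alpha}$ true exactly for $\alpha\ge\beta_\rho$ satisfies $\Psi$ and is monotone. Conversely, given a satisfying assignment of $\Psi$, let $\beta_\rho\in[D]$ be the least $\alpha$ for which $z_{\rho,\alpha}$ is true. Then $(\beta_\rho)$ contains no falsifying tuple, so it satisfies $\Phi$.

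The clauses of $\Psi$ have at most six literals. Make six copies $z^1,\dots,z^6$ of each variable $z$, add the clauses $\neg z^h\vee z^{h'}$ for all $h\ne h'$, and take the $h$-th literal of each clause of $\Psi$ from copy $h$. The result is a $(6,D)$-layered formula of polynomial size. By (i) and (ii), it yields an instance equivalent to $\Phi$ with $q=6(2D+1)$. \qed
\end{proof}

\end{document}
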